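# Lower bounds for $|\{a_1+\cdots+a_n:\ a_i\in A_i,\ P(a_1,\ldots,a_n)\ne0\}|$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pan and Sun bounded from below the number of sums $a+b$ with $P(a,b)\neq0$ in terms of the leading form of $P$. We sharpen their bound and extend it to any number of summands. Over prime fields, and in characteristic zero or two, we also determine the exact minimum for every leading form.

## 1. Introduction

Let $\mathbb F$ be a field with algebraic closure $\mathbb E$. Let $p$ be the additive order of $1$ in $\mathbb F$, so that $p=\infty$ in characteristic zero. Let $n\ge2$, let $A_1,\ldots,A_n\subseteq\mathbb F$ be finite and nonempty, and let $P\in\mathbb F[x_1,\ldots,x_n]$ be a nonzero polynomial of degree $d$ with leading form $P_0$. We study
$$C=\{a_1+\cdots+a_n:\ a_i\in A_i,\ P(a_1,\ldots,a_n)\ne0\}.$$
Throughout, a *form* is a nonzero homogeneous polynomial, and
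$$k_i=|A_i|-1,\qquad K=\sum_ik_i,\qquad x^k=\prod_ix_i^{k_i},\qquad \ell=\sum_ix_i,\qquad I=(x_1^{k_1+1},\ldots,x_n^{k_n+1}).$$
For a form $H$, let $\nu(H)$ be the least $c\ge0$ with $H\ell^c\in I$.

For constant $P$, the Cauchy–Davenport theorem gives $|C|\ge\min\{p,K+1\}$. Sums of distinct elements were treated by Dias da Silva and Hamidoune [DH], and then by Alon, Nathanson and Ruzsa [ANR] with the polynomial method. Since $P\prod_{c\in C}(\ell-c)$ vanishes on $A_1\times\cdots\times A_n$, its leading form lies in $I$ by [A, Theorem 1.2]. The method thus amounts to the inequality
$$|C|\ge\nu(P_0)\tag1$$
(cf. [EK1]). For certain difference restrictions, $\nu(P_0)$ can be estimated by constant term identities [HS, Z].

For $n=2$, Pan and Sun [PS, Theorem 1] proved that if neither $x_1^{k_1+1}$ nor $x_2^{k_2+1}$ divides $P_0$, then
$$|C|\ge\min\{p-m,\ K+1-d-N^*\}.\tag2$$
Here $m$ is the multiplicity of $\ell$ in $P_0$. The number $N^*$ is the maximum, over the powers $q$ of $p$ (only $q=1$ if $p=\infty$), of $q$ times the number of roots of $P_0(x,1)$ in $\mathbb E\setminus\{0,-1\}$ of multiplicity at least $q$. For general $n$ and $P_0\notin I$, Sun and Zhao [SZ, Theorem 1.3] obtained
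$$|C|\ge\min\{p-d,\ K+1-2d\},\tag3$$
which gains nothing from repeated factors of $P_0$. We shall show that, for any number of summands, the loss beyond $d$ is governed by the distinct factors of $P_0$.

For a form $F$ and $v\in\mathbb Z_{\ge0}^n$, let $v(F)$ be the least value of $v\cdot\alpha$ over the monomials $x^\alpha$ of $F$. Note that $v(FF')=v(F)+v(F')$. Call $F$ *admissible* if $v(F)\le v\cdot k$ for every $v$ having a zero coordinate. This holds if $F\notin I$. It also holds, whatever the $k_i$, if $F$ contains a pure power of each variable. For $n=2$, admissibility is exactly the hypothesis of (2).

Our main tool is the following counterpart of [PS, Lemma 1] in several variables.

**Lemma 1.** *For every $N\ge1$ there is an integer $p_0(n,N)$ with the following property. Let $p\ge p_0(n,N)$, let $Q$ be a form of degree $N$ over $\mathbb E$, and let $f$ be a form dividing a power of $x_1\cdots x_n\ell Q$. If $fQ^{n-1}$ is admissible and has degree less than $\min\{p,K+n-1\}$, then $f\notin I$.*

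It leads to our main result.

**Theorem 1.** *Let $Q$ be a form of degree $N\ge1$ such that $P_0$ divides a power of $x_1\cdots x_n\ell Q$ and $P_0Q^{n-1}$ is admissible. If $p\ge p_0(n,N)$, in particular if $p=\infty$, then*
$$|C|\ge\min\{p,\ |A_1|+\cdots+|A_n|-1\}-d-(n-1)N.\tag4$$

*Remark 1.* The threshold $p_0$ depends neither on $d$ nor on the sets. For no $n$ and $N$ can the bound (4) be raised by $2$. Indeed, take $Q=\sum_i x_i^N$, $|A_i|=Nb_i$ and $P_0=Q^{b_1+\cdots+b_n-n+1}$. Then $P_0=\sum_i h_ix_i^{k_i+1}$ with homogeneous $h_i$, and $P=\sum_ih_i\prod_{a\in A_i}(x_i-a)$ gives $C=\emptyset$. For large $p$ the right side of (4) is $-1$.

When $P_0$ splits into linear factors, as it always does for $n=2$, we need no condition on $p$. Let $\{m\}_p$ be the least nonnegative residue of $m$ modulo $p$, with $\{m\}_\infty=m$.

**Theorem 2.** *Suppose that $P_0=\lambda x^\alpha\ell^mL_1^{m_1}\cdots L_N^{m_N}\notin I$, where $\lambda\in\mathbb E^\times$, $N\ge0$, and the $L_j$ are linear forms over $\mathbb E$.*

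(i) *If $\ell$ is not in the span of any $n-1$ of $x_1,\ldots,x_n,L_1,\ldots,L_N$, then*
$$|C|\ge\min\{p-\{m\}_p,\ K+1-d-N\}.\tag5$$

(ii) *In every case,*
$$|C|\ge\min\{p,\ K+1\}-d-N.\tag6$$

*Remark 2.* For $n=2$, part (i) applies to every $P_0\notin I$, with $N$ the number of distinct roots of $P_0(x,1)$ other than $0$ and $-1$. Clearly $N\le N^*$. If $P_0\in I$, the bound (2) is not positive, since suitable lower terms make $C$ empty as in Remark 1. Thus (5) contains (2).

The gain can be large. Let $p$ be odd, let $q>1$ be a power of $p$, and take $P_0=(x_1-x_2)^q$ and $|A_1|=|A_2|=q+1$. Then (2) gives $|C|\ge1$, while (5) gives $|C|\ge p$.

We shall prove (4)–(6) as lower bounds for $\nu(P_0)$. Our last theorem is a converse to (1).

**Theorem 3.** *Let $H$ be a form over $\mathbb F$, and let $0\le k_i<|\mathbb F|$ for all $i$. Assume one of the following:*

(a) *$k_i<p$ for all $i$;*

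(b) *$p=2$;*

(c) *$n=2$ and $\min\{k_1+1,\,k_2+1,\,\nu(H)\}\le p$.*

*Then the least value of $|C|$, over all sets with $|A_i|=k_i+1$ and all $P$ with $P_0=H$, is exactly $\nu(H)$.*

*Remark 3.* The bound (6), and (5) for $n=2$, is attained whenever $1\le N\le\min\{k_1,k_2,d\}$ and $d+N\le K<p$. To see this, choose a form $R(x_1,x_2)$ of degree $N$ with $(x_1+x_2)^{k_1+k_2+1-2N}R\in I$. This imposes $N$ linear conditions on $N+1$ coefficients. Then $\nu(R)\le K+1-2N$, with equality by Theorem 2(ii). Now apply Theorem 3 to $R\ell^{d-N}$.

*Remark 4.* The bound (6) fails for forms that do not split, if $N$ is read as the total degree of the distinct factors. Let $n=2e$, $p=\infty$, $k_{2j-1}=N$ and $k_{2j}=N-1$, and put
$$R(x,y)=x\,\frac{x^N-(-y)^N}{x+y}+y^N,\qquad R_j=R(x_{2j-1},x_{2j}),\qquad H=(R_1+\cdots+R_e)^e.$$
Both $R_j^2$ and $(x_{2j-1}+x_{2j})R_j$ lie in $I$. Hence $H\equiv e!\,R_1\cdots R_e\pmod I$ and $\nu(H)=1$. So $|C|=1$ occurs, although $K+1-d=1+n(N-1)/2$.

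*Remark 5.* Some restriction is needed in Theorem 3. For $n=2$, $k_1=k_2=p\ge5$ and $H=x_1-x_2$, we have $\nu(H)\le2p-1$, whereas $|C|\ge2p$ by [EK2]. Our proof gives no explicit value of $p_0$. We also do not know whether the terms involving $p$ in (4) and (6) can always be raised to $p-d$.

Here are two consequences.

**Corollary 1.** *Let $R\in\mathbb F[x_1,\ldots,x_n]$ have degree $N\ge1$ and contain each $x_i^N$, and let $S\subseteq\mathbb F$ be finite. If $p\ge p_0(n,N)$, then*
$$|\{a_1+\cdots+a_n:\ a_i\in A_i,\ R(a_1,\ldots,a_n)\notin S\}|\ge\min\Big\{p,\sum_i|A_i|-1\Big\}-(|S|+n-1)N.$$

*Proof.* Use Theorem 1 with $P=\prod_{s\in S}(R-s)$ and with $Q$ the leading form of $R$. ∎

**Corollary 2.** *Let $L_1,\ldots,L_N$ be linear forms over $\mathbb F$, and let $S_1,\ldots,S_N\subseteq\mathbb F$ satisfy $\sum_j|S_j|<\min_i|A_i|$. Then*
$$|\{a_1+\cdots+a_n:\ a_i\in A_i,\ L_j(a_1,\ldots,a_n)\notin S_j\text{ for all }j\}|\ge\min\{p,K+1\}-\sum_j(|S_j|+1).$$

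*Proof.* Use Theorem 2(ii) with $P=\prod_j\prod_{s\in S_j}(L_j-s)$. ∎

Theorems 1, 2 and 3 are proved in Sections 2, 3 and 4 respectively.

## 2. Proofs of Lemma 1 and Theorem 1

We work over $\mathbb E$. Put $r=n-1$, $X=\mathbb P^r$, $t_i=x_i/x_n$, $\theta_i=t_i\,\partial/\partial t_i$ and
$$\omega=\mathrm d\log t_1\wedge\cdots\wedge\mathrm d\log t_r.$$
Permuting the $x_i$ changes at most the sign of $\omega$. The plan is to show that $\omega$ is cohomologous to $fgx^{-k}\omega$ for some polynomial $g$. The use of the Cartier operator on a resolution comes from Hara [H] and Mehta and Srinivas [MS]. The comparison of logarithmic forms with forms of bounded pole order comes from Deligne and Dimca [DD].

For a form $F$, let $U$ be the affine open set $\{x_1\cdots x_nF\ne0\}$ of $X$. A *model* of $F$ is a composite $\pi:W\to X$ of blow-ups with smooth centres lying over $X\setminus U$, such that $D=W\setminus U$ is a simple normal crossing divisor. For a divisor $Y$ supported on $D$, the sheaves
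$$\mathcal K^i(Y)=\Omega^i_W(\log D)(-Y)$$
of rational differential forms make up a complex $\mathcal K(Y)$ under $\mathrm d$.

**Lemma 2.** *Let $F$ be an admissible form of degree at most $p$ whose irreducible factors have degree less than $p$. Let $\pi:W\to X$ be a model of $F$, and put $Z=\pi^*(\operatorname{div}F-\operatorname{div}x^k)$. Assume that either*

(a) *all coefficients of $Z$ are at most $p$, or*

(b) *$r<p<\infty$, and $(W,D)$ lifts to the ring $W_2(\mathbb E)$ of Witt vectors of length two.*

*Let $\mathcal G\supseteq\mathcal K(Z)$ be a complex of sheaves of rational differential forms, regular on $U$, with $H^{r-i}(W,\mathcal G^i)=0$ for $0\le i<r$. Let $f$ be a form such that every global section of $\mathcal G^r$ equals $fgx^{-k}\omega$ for some polynomial $g$. Then $f\notin I$.*

*Proof.* Let $Y\ge0$ be the divisor of zeros of $\omega$ as a section of $\Omega_W^r(\log D)$. We first show that
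$$Z\le(\deg F)\,Y.\tag7$$
Fix a component $E$ of $D$, with coefficient $a$ in $Y$. For a form $R$, let $\operatorname{ord}R$ be the coefficient of $E$ in $\pi^*\operatorname{div}R$, and put $v_i=\operatorname{ord}x_i$. Some $v_i$ vanishes, say $v_n$.

The sections $\mathrm d\log t_i$ of $\Omega^1_W(\log D)$ have a determinant of order $a$ along $E$. By Cramer's rule, the dual vector fields $\theta_i$, viewed as logarithmic vector fields, have poles of order at most $a$ there. So each $\theta_i$ lowers the order of a function along $E$ by at most $a$.

Let $R$ be an irreducible factor of $F$, of degree $e<p$, and let $x^\alpha$ be a monomial of $R$. The operator $x^\alpha\partial^\alpha$ sends $R$ to a nonzero constant multiple of $x^\alpha$. After dehomogenization it is a polynomial of degree $e$ in the $\theta_i$ with constant coefficients. Hence $v\cdot\alpha\ge\operatorname{ord}R-ea$, and so $\operatorname{ord}R\le v(R)+ea$. Summing over the factors and using admissibility, we get $\operatorname{ord}F\le v\cdot k+a\deg F$. This is (7).

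Next we find a class in $\mathbb H^r(W,\mathcal K(Z))$ that restricts to the class of $\omega$ on $U$.

*Case* (a). Obtain $Z'$ from $Z$ by replacing each positive coefficient with $1$. By (7) we have $Z'\le Y$, so $\omega$ is a global section of $\mathcal K^r(Z')$. It suffices to show that $\mathcal K(Z)\subseteq\mathcal K(Z')$ is a quasi-isomorphism (cf. [EV, §2]).

This inclusion is a composite of inclusions $\mathcal K(T+E)\subseteq\mathcal K(T)$ in which the coefficient $b$ of $E$ in $T$ satisfies $1\le b<p$. Take local coordinates adapted to $D$ with $E=\{u=0\}$, and let $\iota$ be contraction with $u\,\partial/\partial u$. Then $\iota$ preserves both complexes, and $\mathrm d\iota+\iota\mathrm d$ acts on their quotient as the nonzero scalar $b$. The quotient is therefore exact.

*Case* (b). Let $\mathrm{Fr}$ be the Frobenius map of $W$. Under (b), the theorem of Deligne and Illusie ([DI, §4.2]; see also [EV, §10]) gives an isomorphism
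$$\bigoplus_i\Omega^i_W(\log D)[-i]\simeq\mathrm{Fr}_*\mathcal K(0)$$
in the derived category of $\mathcal O_W$-modules. On cohomology sheaves it induces the inverse Cartier map. Tensoring with $\mathcal O(-Y)$ turns the right side into $\mathrm{Fr}_*\mathcal K(pY)$.

The section $\omega$ of $\Omega^r_W(\log D)(-Y)$ thus gives a class in $\mathbb H^r(W,\mathcal K(pY))$. This class restricts to that of $\omega$ on $U$, because the inverse Cartier map fixes each $\mathrm d\log t_i$. Finally, $\mathcal K(pY)\subseteq\mathcal K(Z)$ by (7).

In either case, map the class to $\mathbb H^r(W,\mathcal G)$. By the vanishing hypothesis, $H^0(W,\mathcal G^r)$ surjects onto this group. Hence there is a Laurent polynomial $h=fgx^{-k}$ in $t_1,\ldots,t_r$ such that $(h-1)\omega$ is exact on the affine variety $U$. That is, $h-1=\sum_i\theta_ih_i$ for some rational functions $h_i$.

Expand the $h_i$ in $\mathbb E((t_1))\cdots((t_r))$. Each $\theta_ih_i$ has constant term $0$, so $h$ has constant term $1$. Thus $x^k$ occurs in $fg$, and $f\notin I$. ∎

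Put $\Delta=\operatorname{div}(x_1\cdots x_n\ell)$. This is a simple normal crossing divisor on $X$.

**Lemma 3.** *There is an integer $p_0(n,N)>\max\{n,N\}$ with the following property. If $p\ge p_0(n,N)$, $Q$ is a form of degree $N$ and $G=\operatorname{div}Q$, then $\ell Q$ has a model with*
$$\Omega^1_W(\log D)\subseteq\pi^*\big(\Omega^1_X(\log\Delta)(G)\big).\tag8$$
*If $p<\infty$, the model can be chosen so that $(W,D)$ lifts to $W_2(\mathbb E)$.*

*Proof.* In characteristic zero we use Hironaka's theorem, in the form of order reduction for the marked ideal $(\mathcal O(-G),1)$; see [K, Chapter 3]. Starting from $(X_0,\Delta_0,G_0)=(X,\Delta,G)$, it gives blow-ups $\sigma_j:X_{j+1}\to X_j$ for $0\le j<s$, with exceptional divisors $E_j$, such that:

- the centre of $\sigma_j$ is smooth (possibly a divisor), lies in $G_j$, and has simple normal crossings with $\Delta_j$;
- $\Delta_{j+1}=(\sigma_j^*\Delta_j+E_j)_{\rm red}$ and $G_{j+1}=\sigma_j^*G_j-E_j$;
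- $G_s=0$.

In any characteristic, such a sequence gives a model with $D=\Delta_s$. To check (8), take coordinates $u_1,\ldots,u_r$ adapted to $\Delta_j$ in which the centre is $u_1=\cdots=u_c=0$. Consider the chart with $w_1=u_1$ and $w_a=u_a/u_1$ for $2\le a\le c$. There
$$u_1\partial_{u_1}=w_1\partial_{w_1}-\sum_{a=2}^cw_a\partial_{w_a},\qquad u_a\partial_{u_a}=w_a\partial_{w_a},\qquad u_1\partial_{u_a}=\partial_{w_a}.$$
So a logarithmic vector field stays logarithmic after multiplication by an equation of $E_j$. Dually,
$$\Omega^1(\log\Delta_{j+1})\subseteq\sigma_j^*\Omega^1(\log\Delta_j)(E_j).$$
The pull-backs of the $E_j$ to $W$ add up to $\pi^*G$, which proves (8).

It remains to treat large finite $p$. Let $\mathcal P$ be the projective space over $\mathbb Z$ of forms of degree $N$. We claim that, for each closed $T\subseteq\mathcal P$, the geometric points of $T$ outside finitely many positive characteristics admit such a sequence, liftable when $p<\infty$.

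We use Noetherian induction, and may assume that $T$ is integral and dominates $\operatorname{Spec}\mathbb Z$. Take a sequence over the algebraic closure of the function field of $T$. It is defined over a finite extension. So it extends over an integral scheme $T'$ of finite type over $\mathbb Z$ that dominates $T$.

After shrinking $T'$, we may assume that $T'$ is smooth over $\mathbb Z$, that the $G_j$ are flat over $T'$, and that the three conditions above hold relative to $T'$. The construction then commutes with base change. The image of $T'$ contains a dense open subset of $T$. Each $\mathbb E$-point of this subset lifts to $T'$ and then, if $p<\infty$, to a $W_2(\mathbb E)$-point of $T'$ by smoothness. The induction hypothesis handles the complement. Taking $T=\mathcal P$ proves the lemma. ∎

*Proof of Lemma 1.* Put $F=f\ell Q^r$. This form is admissible, and $\deg F\le\min\{p,K+r\}$. The model from Lemma 3 is also a model of $F$. It satisfies condition (a) of Lemma 2 if $p=\infty$, and condition (b) otherwise. Put $Z_0=\operatorname{div}F-\operatorname{div}x^k$, so that $\deg Z_0\le r$, and define
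$$\mathcal G^i=\pi^*\big(\Omega_X^i(\log\Delta)(iG-Z_0)\big).$$
Taking exterior powers in (8) gives $\mathcal K^i(Z)\subseteq\mathcal G^i$.

The closed forms $\mathrm d\log(x_j/\ell)$ generate $\Omega^1_X(\log\Delta)$. So a local section of $\mathcal G^i$ is a sum of terms $hu\tau$, where $h$ is regular, $u$ generates $\mathcal O(i\pi^*G-Z)$, and $\tau$ is a product of $i$ of these forms. We have
$$\mathrm d(hu\tau)=(\mathrm dh+h\,\mathrm d\log u)\wedge u\tau,$$
which lies in $\mathcal G^{i+1}$ by (8). Thus $\mathcal G$ is a complex.

The relation $\sum_jx_j\,\mathrm d\log(x_j/\ell)=0$ identifies $\Omega^1_X(\log\Delta)$ with $\mathcal O^n/\mathcal O(-1)$. Hence there are exact sequences
$$0\to\Omega_X^{i-1}(\log\Delta)(-1)\to\mathcal O^{\binom ni}\to\Omega_X^i(\log\Delta)\to0.$$
Line bundles on $X$ have no cohomology in degrees $1,\ldots,r-1$. So for $0\le i<r$ and any integer $b$, the connecting maps give an injection
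$$H^{r-i}\big(X,\Omega_X^i(\log\Delta)(b)\big)\hookrightarrow H^r\big(X,\mathcal O(b-i)\big).$$
For $b=iN-\deg Z_0$ we have $b-i\ge-r$, so the group on the right vanishes. Since $R\pi_*\mathcal O_W=\mathcal O_X$, it follows that $H^{r-i}(W,\mathcal G^i)=0$.

Finally, $\Omega_X^r(\log\Delta)=\mathcal O(\operatorname{div}\ell)\,\omega$. Hence $\mathcal G^r=\pi^*\mathcal O(\operatorname{div}x^k-\operatorname{div}f)\,\omega$, whose global sections have the shape $fgx^{-k}\omega$. Lemma 2 now gives $f\notin I$. ∎

*Proof of Theorem 1.* Put $f=P_0\ell^{\nu(P_0)}\in I$. The form $fQ^{n-1}$ is admissible, because $v(\ell)=0$ whenever $v$ has a zero coordinate. By Lemma 1,
$$d+\nu(P_0)+(n-1)N\ge\min\{p,K+n-1\}.$$
Together with (1), this gives (4). ∎

## 3. Proof of Theorem 2

*Proof of Theorem 2*(i). As in [PS], the argument rests on differentiation. We begin with a fact known from zonotopal algebra (cf. [HR]).

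Let $\mathcal E$ be a family of $n+N$ linear forms that spans the space of linear forms. Let $J(\mathcal E)$ be the ideal generated by the products of those subfamilies whose complements do not span. We claim that $J(\mathcal E)\supseteq\mathfrak m^{N+1}$, where $\mathfrak m=(x_1,\ldots,x_n)$.

Indeed, let $L\in\mathcal E$. If $\mathcal E\setminus\{L\}$ does not span, as is always the case for $N=0$, then $L\in J(\mathcal E)$. Otherwise, induction on $N$ gives $L\mathfrak m^N\subseteq L\,J(\mathcal E\setminus\{L\})\subseteq J(\mathcal E)$. The members of $\mathcal E$ generate $\mathfrak m$, so the claim follows.

Now take $\mathcal E=(x_1,\ldots,x_n,L_1,\ldots,L_N)$. Put $\nu=\nu(P_0)\ge1$ and $h=P_0\ell^{\nu-1}$, so that $h\notin I$ and $\ell h\in I$. If $m+\nu=0$ in $\mathbb F$, then $\nu\ge p-\{m\}_p$ and we are done. So assume that $m+\nu\ne0$ in $\mathbb F$.

Let $g$ be the product of a subfamily whose complement does not span. By hypothesis, there is a vector $\xi$ with $\ell(\xi)=1$ at which all members of the complement vanish. The derivation $\theta=g\,\partial_\xi$ sends each member of $\mathcal E$ to a multiple of itself. Therefore $\theta I\subseteq I$, and
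$$\theta(\ell h)\equiv(m+\nu)gh\pmod{\ell h}.$$
Hence $gh\in I$, and the claim gives $\mathfrak m^{N+1}h\subseteq I$. As $h\notin I$, this forces $\deg h+N\ge K$. That is, $\nu\ge K+1-d-N$. ∎

For part (ii) we use the models of De Concini and Procesi [DP]; see [L] for arbitrary characteristic. Let $\mathcal S$ be a finite set of nonempty proper linear subspaces of $\mathbb P^r$, closed under nonempty intersections. Blow up their strict transforms one at a time, in order of increasing dimension. This gives $\pi:W\to\mathbb P^r$ with $W$ smooth, and the preimage $D$ of their union is a simple normal crossing divisor. The next lemma is a variant of a vanishing theorem of Esnault, Schechtman and Viehweg [ESV].

**Lemma 4.** *For $0\le i<r$, all cohomology groups of $\Omega^i_W(\log D)\otimes\pi^*\mathcal O(-1)$ vanish.*

*Proof.* By Serre duality, we must show that
$$\mathcal V_W^j=\Omega_W^j(\log D)(-D)\otimes\pi^*\mathcal O(1)$$
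has no cohomology for $j\ge1$. We use induction on $|\mathcal S|$, for all $r\ge0$ at once. If $\mathcal S=\emptyset$, this is Bott's formula for $\Omega^j_{\mathbb P^r}(1)$.

Otherwise, let $\sigma:W\to W'$ be the last blow-up, with centre $Y$ of codimension $c$ and exceptional divisor $E$. Let $D'$ be the boundary divisor of $W'$. The variety $Y$ arises by the same construction from the last subspace and the members of $\mathcal S$ properly contained in it. It meets $D'$ transversally, in its own boundary divisor. Also $D=\sigma^*D'+E$.

Locally write $Y=\{u_1=\cdots=u_c=0\}$. Complete $\mathrm du_1,\ldots,\mathrm du_c$ to a basis of $\Omega^1_{W'}(\log D')$ using the differentials, or logarithmic differentials, $\tau_b$ of the other coordinates. On the standard charts one sees that
$$\Omega_W^1(\log D)=\bigoplus_a\mathcal O(E)\,\mathrm du_a\oplus\bigoplus_b\mathcal O\,\tau_b.$$
Thus a basis element of $\Omega_W^j(\log D)(-E)$ involving $e$ of the $\mathrm du_a$ has coefficient sheaf $\mathcal O((e-1)E)$, where $0\le e\le c$. This sheaf has no higher direct images. Its direct image is the ideal of $Y$ if $e=0$, and $\mathcal O_{W'}$ otherwise.

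So $\mathcal V^j_W$ has no higher direct images, and there is an exact sequence
$$0\to\sigma_*\mathcal V_W^j\to\mathcal V_{W'}^j\to\mathcal V_Y^j\to0.$$
The last two sheaves have no cohomology, by induction. ∎

Let $f=\prod_jM_j^{b_j}$, where the $M_j$ are linear forms, possibly proportional, and $b_j\ge0$. For $T\subseteq[n]=\{1,\ldots,n\}$, let $J_T$ be the set of $j$ for which $M_j$ involves only variables indexed by $T$. Put
$$e(T)=\sum_{j\in J_T}(b_j+1)-\sum_{i\in T}k_i,\qquad f_T=\prod_{j\in J_T}M_j^{b_j}.$$
Let $f^T$ be obtained from $f/f_T$ by setting $x_i=0$ for all $i\in T$. The function $e$ attached to $f^T$ is $V\mapsto e(T\cup V)-e(T)$, for $V\subseteq[n]\setminus T$.

The product $f_Tf^T$ is the part of $f$ of lowest degree in the variables indexed by $T$, and its two factors share no variable. Therefore
$$f_T\notin I\ \text{ and }\ f^T\notin I\quad\Longrightarrow\quad f\notin I.\tag9$$

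In characteristic zero, criteria of the following kind were conjectured by Saxton and by Yu and have recently been proved. See [WP], which also reports an independent proof by Davis. We claim no novelty for that case; what we need here is the range $p>K$.

**Lemma 5.** *If $p>K$ and $e(T)\le1$ for all $T\subseteq[n]$, then $f\notin I$.*

*Proof.* We use induction on the number of variables, the case of one variable being clear. If $e(T)=1$ for some proper subset $T$, apply the induction hypothesis to $f_T$ and $f^T$ and use (9). So assume that $e(T)\le0$ for all proper $T$. If $e([n])\le0$, append the new factor $\ell^{-e([n])}$ to $f$. We may thus assume that $e([n])=1$.

The form $F=\prod_jM_j^{b_j+1}$ has degree $K+1\le p$. It is admissible, since for $v$ with a zero coordinate,
$$v(F)-v\cdot k=\sum_{a\ge1}e(\{i:v_i\ge a\})\le0.$$
Let $\mathcal S$ consist of the hyperplanes $x_i=0$ and $M_j=0$ and their nonempty intersections. The resulting $W$ is a model of $F$. Each coefficient of $\pi^*\operatorname{div}F$ is the multiplicity of $F$ along a member of $\mathcal S$, and so is at most $\deg F\le p$. Thus condition (a) of Lemma 2 holds.

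Take $\mathcal G=\mathcal K(Z)$. Since $\mathcal O(-Z)\cong\pi^*\mathcal O(-1)$, Lemma 4 gives the required vanishing.

Let $h\omega$ be a global section of $\mathcal G^r$. Then $hx^k/F$ has at most simple poles, and these lie on those hyperplanes $M_j=0$ that are not coordinate hyperplanes. So $hx^k/f$ is a polynomial, and Lemma 2 applies. ∎

*Proof of Theorem 2*(ii). We may assume that $d<p$. Lowering the $k_i$ cannot increase $\nu(P_0)$. If $K\ge p$, lower them until $K=p-1$, keeping one monomial of $P_0$ outside $I$. It then suffices to prove that $\nu=\nu(P_0)\ge K+1-d-N$ when $K<p$. Replacing $P_0$ by $P_0/(\lambda x^\alpha)$ and $k$ by $k-\alpha$, we may also assume that $\lambda x^\alpha=1$.

Consider $f=\ell^{m+\nu}\prod_jL_j^{m_j}\in I$. Choose $T$ to maximize $e(T)$ among the proper subsets of $[n]$, so that $e(T)\ge e(\emptyset)=0$. Since $f_T$ divides $P_0$, it is not in $I$. By (9), $f^T\in I$.

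Lemma 5 then gives a set $V$ with $e(T\cup V)\ge e(T)+2$. By the choice of $T$, we must have $T\cup V=[n]$. Hence
$$d+\nu+N+1-K=e([n])\ge2,$$
as required. ∎

## 4. Proof of Theorem 3

Put $c=\nu(H)$ and $R=\mathbb F[x_1,\ldots,x_n]/I$. By (1), it is enough to construct an example with $|C|\le c$. The case $c=0$ is handled as in Remark 1, so let $c\ge1$. We shall find sets $A_i$ of the prescribed sizes, and a set $C'$ of size $c$, with
$$|\{(a_1,\ldots,a_n)\in A_1\times\cdots\times A_n:\ a_1+\cdots+a_n\in C'\}|=\dim R/\ell^cR.\tag{10}$$

To see that this suffices, let $\mathcal U$ be the space of polynomials of degree at most $k_i$ in each $x_i$ that vanish at all points of $\prod_iA_i$ whose sum lies outside $C'$. By interpolation, $\dim\mathcal U$ is the left side of (10).

The leading forms of the elements of $\mathcal U$ span a graded subspace of $R$ of the same dimension. By (1), this subspace lies in the kernel of multiplication by $\ell^c$, and by (10) it is the whole kernel. So some $P_1\in\mathcal U$ has leading form $H-\sum_ih_ix_i^{k_i+1}$, where all terms are homogeneous of degree $\deg H$. Then
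$$P=P_1+\sum_ih_i\prod_{a\in A_i}(x_i-a)$$
has leading form $H$ and gives $C\subseteq C'$.

Following Han and Monsky [HM], we compute the right side of (10) with Jordan blocks. Let $V_s=\mathbb F[t]/(t^s)$, and let $t$ act on tensor products as $t\otimes1+1\otimes t$. Then $R=\bigotimes_iV_{k_i+1}$, with $t$ acting as $\ell$. We shall choose sets $S_s$ of size $s$ whose indicator functions $\chi_s$ satisfy
$$V_a\otimes V_b\cong\bigoplus_jV_{\lambda_j}\quad\Longrightarrow\quad\chi_a*\chi_b=\sum_j\chi_{\lambda_j},\tag{11}$$
where $*$ is additive convolution.

Given (11), take $A_i=S_{k_i+1}$ and write $R\cong\bigoplus_jV_{\lambda_j}$. The number of representations of $z$ as $a_1+\cdots+a_n$ is then $\sum_j\chi_{\lambda_j}(z)$. If these $S_{\lambda_j}$ form a chain under inclusion, choose $C'$ of size $c$ comparable with all of them. Both sides of (10) then equal $\sum_j\min\{\lambda_j,c\}$.

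*Case* (a), *with $p\ne2$.* For $0\le s\le p$ put $S_s=\{s-1,s-3,\ldots,1-s\}\subseteq\mathbb F$, with $S_0=\emptyset$. For $1\le a\le b\le p$, the Clebsch–Gordan rule (see [R] for finite $p$) reads
$$V_a\otimes V_b\cong\begin{cases}\bigoplus_{j=0}^{a-1}V_{a+b-1-2j}&\text{if }a+b\le p,\\[2pt] V_p^{\oplus(a+b-p)}\oplus(V_{p-a}\otimes V_{p-b})&\text{if }a+b>p.\end{cases}$$
In [R] the operator is $x+y+xy$ on $\mathbb F[x,y]/(x^a,y^b)$. The automorphism $y\mapsto y(1+x)$ shows that $x+y$ has the same Jordan type.

The functions $\chi_s$ obey the first rule by direct counting. They obey the second because $\chi_s=\chi_p-\chi_{p-s}$. So (11) holds. Every block of $R$ has size $p$ or size congruent to $K+1$ modulo $2$. The corresponding sets therefore form a chain.

*Case* (b). Take a finite additive subgroup of $\mathbb F$ with more than $\max_ik_i$ elements. Number its elements $0,1,2,\ldots$ by their binary coordinates in some basis, and let $S_s$ consist of the first $s$ elements. These sets form a chain.

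We prove (11) by induction on $a+b$, the case $ab=0$ being trivial. Let $1\le a\le b$, and let $q$ be the least power of $2$ with $q\ge b$. Then $q-b<b$.

The module $M=\mathbb F[x,y]/(x^a)$ is free of rank $a$ over $\mathbb F[t]$, where $t=x+y$, and $M/y^bM=V_a\otimes V_b$. On $M$ we have $y^by^{q-b}=t^q$. So if $y^{q-b}$ has invariant factors $t^{\mu_1},\ldots,t^{\mu_a}$, then $y^b$ has invariant factors $t^{q-\mu_1},\ldots,t^{q-\mu_a}$.

Let $w$ be the element numbered $q-1$. Then $\chi_{q-s}(z)=\chi_q(z)-\chi_s(z+w)$ for $0\le s\le q$. By the induction hypothesis,
$$(\chi_a*\chi_b)(z)=a\chi_q(z)-\sum_{j=1}^a\chi_{\mu_j}(z+w)=\sum_{j=1}^a\chi_{q-\mu_j}(z).$$
This proves (11).

*Case* (c). By the previous cases, we may assume that $p$ is an odd prime. Put $(s_1,s_2,s_3)=(k_1+1,k_2+1,c)$. All three are at most $|\mathbb F|$, since $\ell^{|\mathbb F|}\in I$ when $\mathbb F$ is finite. Equation (10) asks for sets $B_i$ of sizes $s_i$ such that the number of zero-sum triples in $B_1\times B_2\times B_3$ equals
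$$\dim\mathbb F[x,y,z]/(x^{s_1},y^{s_2},z^{s_3},x+y+z).\tag{12}$$
This problem is symmetric in the $s_i$, so we may assume that $s_1\le p$. Write $s_2=bp+s$ with $1\le s\le p$. Also write $V_{s_1}\otimes V_s\cong\bigoplus_{j=1}^{s_1}V_{\lambda_j}$, allowing $\lambda_j=0$.

On the free $\mathbb F[t]$-module $\mathbb F[x,y]/(x^{s_1})$ we have $y^{s_2}=t^{bp}y^s$. So the blocks of $V_{s_1}\otimes V_{s_2}$ have sizes $bp+\lambda_j$, and (12) equals $\sum_j\min\{bp+\lambda_j,s_3\}$.

Let $Y$ be a union of $b$ nonzero additive cosets of the prime field. With the sets of Case (a), put $B_1=S_{s_1}$ and $B_2=Y\cup S_s$. The convolution of their indicator functions is the sum of the indicator functions of the sets $Y\cup S_{\lambda_j}$, and these sets form a chain. Choose $-B_3$ of size $s_3$ comparable with all of them. The number of zero-sum triples is then $\sum_j\min\{bp+\lambda_j,s_3\}$, as required. ∎
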